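\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}

\title{Higher $q$-Continued Fractions, One Box at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Burcroff,
Ovenhouse, Schiffler, and Zhang on higher $q$-continued fractions. Their matrix
formula for $P$-partitions is obtained by expanding a product once.
Stabilization and positivity are both read off from one lemma, proved by
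induction along the Euclidean algorithm. The same induction finds the first
term in which any two higher $q$-rationals differ.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the basic theory of the \emph{higher
$q$-continued fractions} of Burcroff, Ovenhouse, Schiffler, and Zhang
\cite{BOSZ}. These are rational functions of $q$ which depend on an integer
$m\geq1$. Setting $q=1$ recovers the higher continued fractions of Musiker,
Ovenhouse, Schiffler, and Zhang \cite{MOSZ}, while setting $m=1$ recovers the
$q$-rational numbers of Morier-Genoud and Ovsienko \cite{MGO20}. We first recall
the definitions and the three main theorems of \cite{BOSZ}, and then compare our
proofs with the earlier ones.

Let $a_1,\dots,a_n$ be positive integers with sum $N$, and form the word
\begin{equation}\label{eq:word}
    w_1w_2\cdots w_N = R^{a_1}L^{a_2}R^{a_3}\cdots
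\end{equation}
with $n$ alternating blocks. The \emph{border strip}
$\calG=\calG[a_1,\dots,a_n]$ has boxes numbered $1,\dots,N-1$. For
$2\leq t\leq N-1$, box $t$ is placed directly above box $t-1$ if $w_t=R$, and
directly to its right if $w_t=L$. A \emph{$P$-partition} of $\calG$ with parts
at most $m$ puts a number $u_t\in\{0,\dots,m\}$ in each box $t$, so that the
numbers weakly increase rightwards and downwards. Its \emph{weight} is
$u_1+\dots+u_{N-1}$, and $\Omega_m(\calG,q)$ is the generating function of these
fillings by weight. For $1\leq i,j\leq m+1$ we also need the generating
functions\footnote{The strip $\calG[1]$ is empty. As in \cite{BOSZ}, its one
filling counts towards $\overline{\Omega}^{ij}_m$ exactly when the two bounds
are compatible, that is, when $m+1-i\geq j-1$.}
\begin{align*}
    \Omega_m^{ij}(\calG,q) &\quad\text{of the fillings with }
        u_1\leq m+1-i \text{ and } u_{N-1}\leq m+1-j,\\
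    \overline{\Omega}_m^{ij}(\calG,q) &\quad\text{of the fillings with }
        u_1\leq m+1-i \text{ and } u_{N-1}\geq j-1.
\end{align*}

We identify the letters $R$ and $L$ with $(m+1)\times(m+1)$ matrices. The
$(i,j)$-entry of $R$ is $q^{m+1-j}$ for $i\leq j$, that of $L$ is $q^{m+1-j}$
for $i\geq j$, and all other entries are zero. Both lie in
$\mathrm{GL}_{m+1}(\mathbb{Z}[q^{\pm1}])$. With $W$ the anti-diagonal
permutation matrix, let
\[
    X_\calG(q)=(R^{a_1}W)(WL^{a_2})(R^{a_3}W)\cdots=
    \begin{cases}
        w_1\cdots w_N & \text{if $n$ is even,}\\
        w_1\cdots w_NW & \text{if $n$ is odd.}
    \end{cases}
\]
The first theorem is the matrix formula, \cite[Theorem 3.11]{BOSZ}.

\begin{thmA}[see Section \ref{sec:enumeration}]
For $\calG=\calG[a_1,\dots,a_n]$ and $1\leq i,j\leq m+1$,
\[
    X_\calG(q)_{ij}=
    \begin{cases}
        q^{m+1-j}\,\Omega_m^{ij}(\calG,q) & \text{if $n$ is even,}\\[.5ex]
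        q^{j-1}\,\overline{\Omega}_m^{ij}(\calG,q) & \text{if $n$ is odd.}
    \end{cases}
\]
\end{thmA}

For even $n$ the $(1,1)$-entry is therefore $q^m\Omega_m(\calG,q)$. (The factor
$q^m$ appears in \cite[Theorem 3.11]{BOSZ}, though not in the introduction of
that paper.)

For a rational number $x=[a_1,\dots,a_n]\geq1$ and $0\leq i\leq m$, the higher
$q$-continued fraction is
\begin{equation}\label{eq:def}
    r^q_{i,m}(x)=\frac{\Omega_m^{m+1-i,1}(\calG,q)}{\Omega_m^{m+1,1}(\calG,q)}.
\end{equation}
The words \emph{numerator} and \emph{denominator} will always refer to these two
polynomials. The condition $u_1=0$ forces the first column to be zero and
restricts no other box. So the denominator is $\Omega_m(\calG',q)$, where
$\calG'$ is $\calG$ without its first column, and $r^q_{m,m}$ is the function
called $r^q_m$ in \cite{BOSZ}.

Morier-Genoud and Ovsienko found that the series expansions of $q$-rationals
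stabilize along any sequence with an irrational limit \cite{MGO22}. The second
theorem, \cite[Theorems 5.3 and 5.6]{BOSZ}, extends this to every $m$.

\begin{thmB}[see Theorems \ref{thm:rate} and \ref{thm:stabilization}]
If rationals $y_n\geq1$ converge to an irrational number $x$, then each
coefficient of the power series $r^q_{i,m}(y_n)$ is eventually constant. The
limit does not depend on the sequence, and the rate of stabilization does not
depend on $m$.
\end{thmB}

They also showed that $q$-deformation respects the order of the rationals,
coefficient by coefficient \cite{MGO20}. The third theorem,
\cite[Theorem 6.1]{BOSZ}, is the higher version. We write $\NN[q]$ for the
polynomials with non-negative integer coefficients.

\begin{thmC}[see Theorem \ref{thm:positivity}]
Let $x>y\geq1$ be rational, and write $r^q_{i,m}(x)=\mathcal{R}/\mathcal{S}$ and
$r^q_{i,m}(y)=\mathcal{A}/\mathcal{B}$ as in \eqref{eq:def}. Then
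$\mathcal{R}\mathcal{B}-\mathcal{A}\mathcal{S}\in\NN[q]$.
\end{thmC}

In \cite{BOSZ} each theorem has its own method. Theorem A uses $q$-binomial
formulas for $R^a$ and $L^a$, followed by an induction on $n$ in two parity
cases. Theorem B uses planar networks and the Lindstr\"om--Gessel--Viennot
formula for consecutive convergents, and a further argument for general
sequences. Theorem C uses an injection on pairs of $P$-partitions. We need none
of these, because we work with single letters instead of the blocks $R^a$ and
$L^a$. Theorem A is then the definition of a matrix product, and Theorems B and
C are two readings of one statement: certain $2\times2$ determinants lie in
$q^d\,\NN[q]$ (Lemma \ref{lem:main}).

The ingredients have precedents. Our proof of Theorem A is the classical
transfer-matrix method \cite[Section 4.7]{Sta}; for $m=1$, Kantarc{\i}
O\u{g}uz \cite{KO} already multiplies one matrix for each step of a fence poset.
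Our coding of numbers is a variant of the Stern--Brocot coding
\cite[Section 4.5]{GKP}, and binary words of this kind are applied to
$q$-rationals by Aval and Labb\'e \cite{AL}, among others. For $m=1$, the
principle that common leading digits raise the order of a difference is found in
\cite{MGO22,EO}.

Two earlier arguments are especially close to Lemma \ref{lem:main}. Basser,
Ovenhouse, and Sakarda \cite[Section 2]{BOS} prove monotonicity at $q=1$ by
carrying inequalities between ratios through the common initial blocks of two
continued fractions, using estimates for binomial coefficients. Also,
\cite[Remark 5.5]{BOSZ} sketches a second proof of stabilization for consecutive
convergents, based on the observation that multiplying by $R$ or $L$ introduces
positive powers of $q$ into $2\times2$ minors. Our inductive step is an explicit
form of that observation. What we add is to apply it to an arbitrary pair of
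rationals, starting from the moment when the Euclidean algorithm puts them on
opposite sides of $1$. At that moment positivity is evident, so one induction
proves both theorems.

The note is organized as follows. Section \ref{sec:enumeration} proves Theorem
A. Section \ref{sec:cf} describes higher $q$-continued fractions by the
Euclidean algorithm and proves the main lemma. Theorems B and C are deduced in
Sections \ref{sec:stabilization} and \ref{sec:positivity}.

\section{Refined Enumeration of Plane Partitions}\label{sec:enumeration}

Label the rows and columns of our matrices by $m,m-1,\dots,0$, in this order,
and write $M(u,v)=M_{m+1-u,\,m+1-v}$ for the entry with labels $u,v$. Then
\[
    R(u,v)=\begin{cases}q^v&\text{if }u\geq v,\\0&\text{otherwise,}\end{cases}
    \qquad\qquad
    L(u,v)=\begin{cases}q^v&\text{if }u\leq v,\\0&\text{otherwise.}\end{cases}
\]

\begin{proof}[Proof of Theorem A]
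By the definition of matrix multiplication,
\begin{equation}\label{eq:expand}
    (w_1\cdots w_N)(u_0,u_N)
    =q^{u_N}\sum_{u_1,\dots,u_{N-1}}q^{u_1+\dots+u_{N-1}},
\end{equation}
where the sum is subject to one inequality for each $1\leq t\leq N$, namely
$u_{t-1}\geq u_t$ if $w_t=R$, and $u_{t-1}\leq u_t$ if $w_t=L$. The inequalities
with $1<t<N$ say that $(u_1,\dots,u_{N-1})$ is a $P$-partition of $\calG$.

For the entry $X_\calG(q)_{ij}$, the first inequality is $u_1\leq u_0=m+1-i$. If
$n$ is even, then $w_N=L$, and the last inequality is $u_{N-1}\leq u_N=m+1-j$.
If $n$ is odd, then $w_N=R$ and $W$ reverses the columns, so the last inequality
is $u_{N-1}\geq u_N=j-1$.
\end{proof}

\begin{example}
The strip $\calG[2,2]$ has word $RRLL$, so the inequalities are
$u_0\geq u_1\geq u_2\leq u_3\leq u_4$. Take $m=u_0=u_4=2$, and write
$[k]_q=1+q+\dots+q^{k-1}$. Sorting the terms by the value of $u_2$ gives
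\[
    X_\calG(q)_{11}=q^2\bigl([3]_q^2+q^3[2]_q^2+q^6\bigr)
    =q^2(1+2q+3q^2+3q^3+3q^4+q^5+q^6).
\]
\end{example}

\section{Higher $q$-Continued Fractions and the Euclidean Algorithm}
\label{sec:cf}

\begin{definition}
For a real number $x\geq0$, let
\[
    Tx=\begin{cases}x-1&\text{if }x\geq1,\\ x/(1-x)&\text{if }x<1.\end{cases}
\]
The \emph{letter} of $x$ is $R$ in the first case and $L$ in the second. The
\emph{word} $w(x)$ is the infinite sequence of letters of $x,Tx,T^2x,\dots$. We
write $d(x,y)$ for the length of the longest common prefix of $w(x)$ and $w(y)$.
\end{definition}

The map $T$ sends a fraction $r/s$ to $(r-s)/s$ or $r/(s-r)$. This is the
subtractive Euclidean algorithm, so every rational eventually reaches the fixed
point $0$, whose word is $L^\infty$. Both branches of $T$ are strictly
increasing. A rational can therefore be recovered from its word by undoing these
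steps, and $d(x,y)$ is finite for distinct rationals.

For $z>1$ we have $Tz=z-1$ and $T(1/z)=1/(z-1)$. Thus $T$ uses up the partial
quotients of $x=[a_1,\dots,a_n]$ one unit at a time, and arrives at $1$ after
$N-1$ steps. In the notation of \eqref{eq:word},
\begin{equation}\label{eq:cfword}
    w(x)=w_1\cdots w_{N-1}\,R\,L^\infty .
\end{equation}

From now on, entries of vectors are indexed by their labels $m,\dots,0$. Let $e$
be the unit column vector with label $0$. Then $Le=e$, and $Re=\mathbf{1}$ is
the all-ones vector.

\begin{definition}
For rational $x\geq0$, define a vector $F(x)$ with entries $F_i(x)\in\NN[q]$ by
$F(0)=e$ and $F(x)=MF(Tx)$, where $M$ is the letter of $x$. Explicitly,
\begin{equation}\label{eq:rec}
    F_i(x)=\sum_{u\leq i}q^uF_u(Tx)\quad\text{if }x\geq1,
    \qquad
    F_i(x)=\sum_{u\geq i}q^uF_u(Tx)\quad\text{if }x<1.
\end{equation}
\end{definition}

Since $Le=e$, equation \eqref{eq:rec} holds at $x=0$ as well. It gives
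$F_0(x)\equiv F_0(Tx)\pmod q$, so $F_0(x)$ always has constant term $1$.

For $x=[a_1,\dots,a_n]\geq1$, equation \eqref{eq:cfword} gives
$F(x)=w_1\cdots w_{N-1}\mathbf{1}$. Expanding as in \eqref{eq:expand}, we see
that $F_i(x)$ enumerates the $P$-partitions of $\calG$ with $u_1\leq i$. Hence
\begin{equation}\label{eq:ratio}
    F_i(x)=\Omega_m^{m+1-i,1}(\calG,q)
    \qquad\text{and}\qquad
    r^q_{i,m}(x)=\frac{F_i(x)}{F_0(x)}.
\end{equation}

We compare two rationals by means of the determinants
\[
    \Delta_{ij}(x,y)=F_i(x)F_j(y)-F_j(x)F_i(y).
\]

\begin{lemma}\label{lem:main}
Let $x>y\geq0$ be rational, and let $d=d(x,y)$. Then
$\Delta_{ij}(x,y)\in q^d\,\NN[q]$ whenever $0\leq j<i\leq m$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $x\geq1>y$. By \eqref{eq:rec}, both
differences in parentheses in
\[
    \Delta_{ij}(x,y)=\bigl(F_i(x)-F_j(x)\bigr)F_j(y)
        +F_j(x)\bigl(F_j(y)-F_i(y)\bigr)
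\]
belong to $\NN[q]$, and hence so does $\Delta_{ij}(x,y)$.

If $d>0$, then $x$ and $y$ have the same letter, so $Tx>Ty$ and $d(Tx,Ty)=d-1$.
By \eqref{eq:rec}, $\Delta_{ij}(x,y)$ is the sum of $q^{u+v}\Delta_{uv}(Tx,Ty)$
over $u\leq i$, $v\leq j$ if the letter is $R$, and over $u\geq i$, $v\geq j$ if
it is $L$. The summand is antisymmetric in $u$ and $v$. So the terms with
$u,v\leq j$ cancel in the first case, and those with $u,v\geq i$ cancel in the
second. What remains is
\begin{equation}\label{eq:step}
    \Delta_{ij}(x,y)=\sum_{u,v}q^{u+v}\Delta_{uv}(Tx,Ty),
    \qquad\text{over}\quad
    \begin{cases}
        v\leq j<u\leq i&\text{for }R,\\
        j\leq v<i\leq u&\text{for }L.
    \end{cases}
\end{equation}
Every term has $u>v\geq0$. Thus $u+v\geq1$, and
$\Delta_{uv}(Tx,Ty)\in q^{d-1}\NN[q]$ by induction.
\end{proof}

Following one coefficient through this induction shows that the exponent $d$ is
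exact.

\begin{lemma}\label{lem:exact}
In Lemma \ref{lem:main}, suppose that $j=0$, and that $i=1$ or $x\geq1$. Then
the coefficient of $q^d$ in $\Delta_{i0}(x,y)$ is $1$.
\end{lemma}

\begin{proof}
If $d=0$, then by \eqref{eq:rec} the constant terms of $F_i(x)$ and $F_i(y)$ are
$1$ and $0$, so that of $\Delta_{i0}(x,y)$ is $1$. If $d>0$, then the hypothesis
ensures that \eqref{eq:step} contains the term $q\,\Delta_{10}(Tx,Ty)$, whose
coefficient of $q^d$ is $1$ by induction. All other terms have $u+v\geq2$, and
are divisible by $q^{d+1}$.
\end{proof}

\begin{remark}
In \cite[Definition 4.5]{BOSZ} the functions $r^q_{i,m}$ are also defined by a
recursion. We do not use it, but we check that it agrees with \eqref{eq:def}.
Partitions inside a $b\times c$ rectangle have generating function
$\binom{b+c}{c}_q$ \cite[Section 1.7]{Sta}, so \eqref{eq:expand} gives
$R^a(i,k)=q^{ak}\binom{a-1+i-k}{i-k}_q$ for $k\leq i$. For a positive integer
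$a$ we have $F(a)=R^ae$, and hence $r^q_{i,m}(a)=\binom{a-1+i}{i}_q$.

Now let $x=a_1+1/x'$ with $x'=[a_2,\dots,a_n]$, so that $F(x)=R^{a_1}F(1/x')$.
The vectors $F(1/x')$ and $F(x')$ are obtained from $\mathbf{1}$ by products of
$N-a_1-1$ letters, which differ by exchanging $R$ and $L$. Replacing each label
$u$ by $m-u$ in their expansions gives
$F_k(1/x')=q^{m(N-a_1-1)}\bigl(F_{m-k}(x')|_{q\mapsto q^{-1}}\bigr)$. Therefore
\[
    r^q_{i,m}(x)=\sum_{k=0}^iq^{a_1k}\binom{a_1-1+i-k}{i-k}_q\,
    \frac{r^{q^{-1}}_{m-k,m}(x')}{r^{q^{-1}}_{m,m}(x')}.
\]
These are the initial values and the recursion of \cite{BOSZ}.
\end{remark}

\section{The Stabilization Property}\label{sec:stabilization}

Stabilization comes from the factor $q^d$ in Lemma \ref{lem:main}. We begin with
the rate.

\begin{theorem}\label{thm:rate}
For rationals $x>y\geq1$ and $1\leq i\leq m$,
\begin{equation}\label{eq:rate}
    r^q_{i,m}(x)-r^q_{i,m}(y)=q^{d(x,y)}+(\text{terms of higher degree}).
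\end{equation}
In particular, let $x_n=[a_1,\dots,a_n]$ be the convergents of an irrational
number greater than $1$. For $n\geq2$, the series $r^q_{i,m}(x_n)$ and
$r^q_{i,m}(x_{n-1})$ first differ in degree
\begin{enumerate}
    \item[(a)] $a_1+\dots+a_n-1$, if $n$ is even;
    \item[(b)] $a_1+\dots+a_{n-1}-1$, if $n$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:ratio}, the left side of \eqref{eq:rate} is
$\Delta_{i0}(x,y)/\bigl(F_0(x)F_0(y)\bigr)$. The denominator has constant term
$1$, so \eqref{eq:rate} follows from Lemmas \ref{lem:main} and \ref{lem:exact}.

By \eqref{eq:cfword} we have $w(x_{n-1})=pRL^\infty$, where $p$ is a word of
length $a_1+\dots+a_{n-1}-1$. Likewise $w(x_n)$ is $pRL^{a_n-1}RL^\infty$ for
even $n$, and begins with $pL$ for odd $n$. The common prefixes have the lengths
stated in (a) and (b).
\end{proof}

\begin{remark}
Parts (a) and (b) are \cite[Theorem 5.3]{BOSZ}; as its proof shows, agreement
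``up to $q^k$'' there means agreement in degrees less than $k$. The case $i=0$
is trivial, since $r^q_{0,m}=1$. Formula \eqref{eq:rate} covers every pair of
rationals, and its exponent involves neither $i$ nor $m$.
\end{remark}

The next statement completes the proof of Theorem B, since any sequence
converging to $x$ eventually stays in each of the neighborhoods $U_k$.

\begin{theorem}\label{thm:stabilization}
Let $x>1$ be irrational. For each $k\geq1$ there is a neighborhood
$U_k\subset(1,\infty)$ of $x$, independent of $i$ and $m$, such that
$r^q_{i,m}(y)\equiv r^q_{i,m}(z)\pmod{q^k}$ for all rationals $y,z\in U_k$.
\end{theorem}

\begin{proof}
Away from the point $1$, the map $T$ is continuous and the letter is locally
constant. The numbers $x,Tx,T^2x,\dots$ are irrational, so none equals $1$.
Hence the first $k$ letters of the word are constant on a neighborhood $U_k$ of
$x$. Distinct rationals $y,z\in U_k$ have $d(y,z)\geq k$, and \eqref{eq:rate}
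applies.
\end{proof}

\section{The Positivity Property}\label{sec:positivity}

Positivity comes from the signs of the coefficients in Lemma \ref{lem:main}. The
following is Theorem C, together with the lowest term of the difference.

\begin{theorem}\label{thm:positivity}
In the notation of Theorem C, the polynomial
$\mathcal{R}\mathcal{B}-\mathcal{A}\mathcal{S}$ lies in $\NN[q]$. It is zero for
$i=0$, and has lowest term $q^{d(x,y)}$ for $1\leq i\leq m$.
\end{theorem}

\begin{proof}
By \eqref{eq:ratio}, this polynomial is $\Delta_{i0}(x,y)$. It vanishes for
$i=0$, and otherwise Lemmas \ref{lem:main} and \ref{lem:exact} apply.
\end{proof}

\begin{example}
Let $m=2$. The words $w(5/2)=RRLRL^\infty$ and $w(7/3)=RRLLRL^\infty$ share the
prefix $RRL$, and three steps of $T$ take this pair to $(1,1/2)$. Starting there
and applying \eqref{eq:step} for $L$ and then for $R$, we obtain
\[
\renewcommand{\arraystretch}{1.3}
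\begin{array}{c|ccc}
    (x,y) & \Delta_{10} & \Delta_{20} & \Delta_{21}\\ \hline
    (1,1/2)   & 1        & 1+q            & q\\
    (1/2,1/3) & q[3]_q   & q^2[3]_q       & q^4\\
    (3/2,4/3) & q^2[3]_q & (q^2+q^4)[3]_q & q^4[4]_q
\end{array}
\]
One more step for $R$ gives
\[
    \Delta_{20}(5/2,7/3)=(q^3+q^4+q^6)[3]_q=q^3+2q^4+2q^5+2q^6+q^7+q^8,
\]
in agreement with \cite[Example 6.2]{BOSZ}.
\end{example}

\begin{thebibliography}{MOSZ23}

\bibitem[AL25]{AL}
J.-C. Aval and S. Labb\'e.
\newblock $q$-analogs of rational numbers: from Ostrowski numeration systems to
perfect matchings.
\newblock arXiv:2511.11290, 2025.

\bibitem[BOS24]{BOS}
E. Basser, N. Ovenhouse, and A. Sakarda.
\newblock Some aspects of higher continued fractions.
\newblock arXiv:2401.12859, 2024.

\bibitem[BOSZ26]{BOSZ}
A. Burcroff, N. Ovenhouse, R. Schiffler, and S. W. Zhang.
\newblock Higher $q$-continued fractions.
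\newblock \emph{European J. Combin.}, 131:104244, 2026.
\newblock Statement numbers refer to arXiv:2408.06902.

\bibitem[EO26]{EO}
P. Etingof and V. Ovsienko.
\newblock Coefficients of $q$-real numbers: their combinatorial meaning and
growth.
\newblock arXiv:2608.06761, 2026.

\bibitem[GKP94]{GKP}
R. L. Graham, D. E. Knuth, and O. Patashnik.
\newblock \emph{Concrete Mathematics}.
\newblock Addison-Wesley, second edition, 1994.

\bibitem[KO22]{KO}
E. Kantarc{\i} O\u{g}uz.
\newblock Oriented posets, rank matrices and $q$-deformed Markov numbers.
\newblock arXiv:2206.05517, 2022.

\bibitem[MGO20]{MGO20}
S. Morier-Genoud and V. Ovsienko.
\newblock $q$-deformed rationals and $q$-continued fractions.
\newblock \emph{Forum Math. Sigma}, 8:e13, 2020.

\bibitem[MGO22]{MGO22}
S. Morier-Genoud and V. Ovsienko.
\newblock On $q$-deformed real numbers.
\newblock \emph{Exp. Math.}, 31(2):652--660, 2022.

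\bibitem[MOSZ23]{MOSZ}
G. Musiker, N. Ovenhouse, R. Schiffler, and S. W. Zhang.
\newblock Higher dimer covers on snake graphs.
\newblock arXiv:2306.14389, 2023.

\bibitem[Sta12]{Sta}
R. P. Stanley.
\newblock \emph{Enumerative Combinatorics, Volume 1}.
\newblock Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
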